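\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Qbar}{{\overline{\mathbb{Q}}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
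\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Singular values of harmonic Maass forms]{Singular values of harmonic Maass forms associated with CM newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic Maass form whose shadow is a CM newform can be chosen to have algebraic holomorphic part. In every negative integral weight, we determine when its values at points of the CM field are algebraic up to the usual period. A twisted trace of these values is transcendental exactly when a local condition holds and a central value and a central derivative of Hecke $L$-functions are both non-zero. This is a negative weight counterpart of a theorem of Bruinier and Ono. We also show that the normalized singular values of the holomorphic part are transcendental wherever the non-holomorphic part does not vanish.
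\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bruinier and Ono \cite{BO} discovered that harmonic Maass forms detect central derivatives of $L$-functions through transcendence. Certain Fourier coefficients in weight $1/2$ are algebraic precisely when the derivative of a twisted $L$-function of a weight $2$ newform vanishes. Their proof rests on the transcendence theory of abelian integrals and on the positivity of the N\'eron--Tate height. In negative weight the corresponding numbers are periods of Kuga--Sato varieties \cite{ABS,Fon}, and neither tool applies directly. In this paper we prove such a criterion in every negative integral weight, for the singular values of harmonic Maass forms with CM shadows.

Let $E=\Q(\sqrt{-D})\subset\C$ be the imaginary quadratic field of discriminant $-D$, with ring of integers $\Oc$ and quadratic character $\chi_E$. Fix $\Omega>0$ such that the lattice $\Lambda=2\pi i\Omega\,\Oc$ has algebraic invariants. Up to an algebraic factor, $\Omega$ is the Chowla--Selberg period. Let $S_k^E$ be the span of the $\GL_2(\Q)^+$-translates of the newforms of weight $k$ with CM by $E$, and assume $k\ge3$.

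By Bruinier, Ono and Rhoades \cite{BOR}, and in a Galois equivariant form by Ehlen, Li and Schwagenscheidt \cite{ELS}, each $f\in S_k^E$ with algebraic coefficients has a multiple that is the shadow of a harmonic Maass form $\tilde f=\tilde f^++\tilde f^-$ with $\tilde f^+$ having algebraic coefficients. We will see that one can normalize
\begin{equation}\label{eq:tilde}
\xi_{2-k}\tilde f=-(2i)^{k-1}\Omega^{2-2k}f .
\end{equation}
Two choices of $\tilde f$ differ by a weakly holomorphic form with algebraic coefficients. So for $\tau\in E\cap\Hb$, the number $\Omega^{k-2}\tilde f(\tau)$ is well defined modulo $\Qbar$, and we ask when it is algebraic.

All our Hecke characters are unitary, and we view them on the finite ideles $\hat E^\times$. We say that $\vr$ has \emph{type} $n$ if $\vr(\alpha)=(\alpha/|\alpha|)^n$ for $\alpha\in E^\times$, and we put $\vr^*(t)=\vr(\bar t)$. Let $\vr$ have type $k-1$, and let $\pi$ be the representation of $\GL_2(\hat\Q)$ generated by its CM newform. An element $f\in\pi$ is a family of forms $f(\cdot,g)\in S_k^E$. We call it \emph{algebraic} if they all have algebraic coefficients.

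Embed $E$ in $M_2(\Q)$ by $\iota(\alpha)\binom{\tau}{1}=\alpha\binom{\tau}{1}$. Let $\chi$ have type $2-k$ and satisfy $\chi\vr=\chi_E$ on $\hat\Q^\times$. We call $f$ a \emph{test vector} if some linear form $\lambda$ on $\pi$ with $\lambda\circ\iota(t)=\chi(t)^{-1}\lambda$ for all $t\in\hat E^\times$ is non-zero on $f$. This condition is purely local. Choose an open compact subgroup $U\subset\ker\chi$ fixing $f$, and representatives $t_1,\dots,t_h$ of $E^\times\hat\Q^\times\backslash\hat E^\times/U$.

\begin{theorem}\label{thm:L}
Let $k\ge3$, let $f\in\pi$ be algebraic, and put $f_j=f(\cdot,\iota(t_j))$. The twisted trace
\[
\Omega^{k-2}\sum_{j=1}^h\overline{\chi(t_j)}\,\tilde f_j(\tau)
\]
is transcendental if and only if $f$ is a test vector and
\[
L(\tfrac12,\chi\vr^*)\,L'(\tfrac12,\chi\vr)\ne0 .
\]
\end{theorem}

The proof starts from a formula for the individual values. Let $A=\C/\Lambda$, and let $\Lc\subset\C$ be the set of logarithms of algebraic points of $A$. Let
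\[
\hat\zeta(u)=\zeta(u)-s_2u-\varkappa\bar u
\]
be the $\Lambda$-periodic completion of the Weierstrass zeta function, with $\hat\zeta=0$ on $\Lambda$.

\begin{theorem}\label{thm:val}
Let $k\ge3$, and let $F$ be a harmonic Maass form of weight $2-k$ for a congruence subgroup. Suppose that $\xi_{2-k}F\in S_k^E$ and that $F^+$ has algebraic coefficients. For every $\tau\in E\cap\Hb$ there are $\beta_0,\dots,\beta_n\in\Qbar$ and $u_1,\dots,u_n\in\Lc$ such that
\[
\Omega^{k-2}F(\tau)=\beta_0+\sum_{i=1}^n\beta_i\hat\zeta(u_i),\qquad
\Omega^{k-2}F^-(\tau)=-\varkappa\sum_{i=1}^n\beta_i\bar u_i .
\]
\end{theorem}

In weight $0$ such a formula holds on all of $\Hb$. It describes the Weierstrass mock modular forms of \cite{Gue,AGOR}, which are built from modular parametrizations. In negative weight we replace the parametrization by a Picard modular surface. The shadow extends to this surface (Proposition~\ref{prop:ext}). There the CM point, together with its coefficient, can be moved onto curves along which the coefficient is constant (Lemma~\ref{lem:move}). Theorem~\ref{thm:L} then follows from a factorization of $F^-(\tau)$, modulo periods, into a Taylor coefficient of a CM theta function and a factor that does not depend on the weight (Proposition~\ref{prop:fact}).

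Together with W\"ustholz's analytic subgroup theorem, which is our only transcendence input, Theorem~\ref{thm:val} gives the following.

\begin{corollary}\label{cor}
Let $F$ and $\tau$ be as in Theorem~\ref{thm:val}.
\begin{enumerate}
\item $\Omega^{k-2}F^+(\tau)$ is algebraic if and only if $F^-(\tau)=0$. In particular, if $\xi_{2-k}F\neq0$, it is transcendental whenever $\mathrm{Im}(\tau)$ is large enough.
\item $\Omega^{k-2}F(\tau)$ is algebraic if and only if $\Omega^{k-1}F^-(\tau)$ is algebraic.
\end{enumerate}
\end{corollary}

\begin{remark}
The number $F^-(\tau)$ is essentially the conjugate of an Abel--Jacobi integral of a generalized Heegner cycle. Bertolini, Darmon and Prasanna \cite{BDP} predicted from the Tate conjecture that these integrals are logarithms of algebraic points. They proved a $p$-adic analogue and tested the complex statement numerically. The second formula in Theorem~\ref{thm:val} contains this algebraicity, but we do not construct the conjectural algebraic cycles.
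\end{remark}

\begin{remark}
The de Rham interpretation of harmonic Maass forms is due to Candelori \cite{Can}; see also \cite{Fon}. Theta classes on ball quotients go back to Kazhdan, Borel--Wallach \cite{BW} and Shimura. The factorization in Proposition~\ref{prop:fact} is modelled on that of Rodriguez Villegas and Zagier \cite{RVZ} for binary theta series, and its proof uses a Poincar\'e series of the kind found by Eguchi and Sugawara \cite{ES}.
\end{remark}

Our results concern values rather than Fourier coefficients. They do not settle the conjecture of \cite{ELS} that only theta series occur as shadows of forms with algebraic holomorphic part.

Section~\ref{sec:prelim} collects the results that we use. We prove Theorem~\ref{thm:val} in Sections~\ref{sec:ext}--\ref{sec:val} and Theorem~\ref{thm:L} in Sections~\ref{sec:fact}--\ref{sec:L}. The last section works out an example.

\section{Preliminaries}\label{sec:prelim}

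We write $r=k-2$, $\varpi=2\pi i\Omega$, $\delta=\sqrt{-D}$ and $e(x)=e^{2\pi ix}$.

\subsection{Elliptic logarithms}
The set $\Lc$ is an $E$-vector space stable under complex conjugation. Since $A$ has CM, $s_2$ is algebraic. We have $\varkappa=\pi/\mathrm{vol}(\C/\Lambda)$, so $\varkappa\bar\varpi\in\Omega^{-1}\Qbar^\times$. Put $\zeta^*(u)=\hat\zeta(u)+\varkappa\bar u$. By the addition and multiplication formulas, $\hat\zeta$ and $\zeta^*$ induce $E$-antilinear maps $\Lc\to\C/\Qbar$.

\begin{lemma}\label{lem:W}
Let $\beta_i\in\Qbar$ and $u_i\in\Lc$, and put $b=\sum\bar\beta_iu_i$.
\begin{enumerate}
\item The multiplication map $\Qbar\otimes_E\Lc\to\C$ is injective.
\item $\sum\beta_i\zeta^*(u_i)$ is algebraic if and only if $b=0$.
\item $\sum\beta_i\hat\zeta(u_i)$ is algebraic if and only if $b\in\Qbar\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a connected commutative algebraic group over $\Qbar$, and let $\mathbf u$ be a logarithm of an algebraic point. By \cite{Wus}, the smallest subspace of $\mathrm{Lie}\,G_\C$ that is defined over $\Qbar$ and contains $\mathbf u$ is the Lie algebra of an algebraic subgroup $H$.

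Suppose that $u_1,\dots,u_n\in\Lc\setminus\Lambda$ are linearly independent over $E$. Take $G=\mathbb G_a\times(A^\natural)^n$, where $A^\natural$ is the universal vector extension, and $\mathbf u=(1,u_1,\zeta(u_1),\dots,u_n,\zeta(u_n))$. Then $H$ surjects onto $A^n$, hence contains $(A^\natural)^n$. It also surjects onto $\mathbb G_a$, so $H=G$. Thus the coordinates of $\mathbf u$ are linearly independent over $\Qbar$, which gives (1) and (2).

The space $\Lc$ is spanned over $E$ by purely imaginary elements. So for (3) it suffices to show that $1,\hat\zeta(u_1),\dots,\hat\zeta(u_n)$ are linearly independent over $\Qbar$ when $\varpi,u_1,\dots,u_n$ are purely imaginary and linearly independent over $\Q$. In this case $\varpi\hat\zeta(u_i)=\varpi\zeta(u_i)-\eta u_i$, where $\eta$ is the quasi-period of $\varpi$. Up to signs, $(\varpi,\varpi\hat\zeta(u_1),\dots,\varpi\hat\zeta(u_n))$ is therefore a period of the extension $G$ of $A$ by $\mathbb G_m^n$ defined by the points $u_i$. These points are independent, so no proper subgroup of $G$ surjects onto $A$. Again $H=G$.
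\end{proof}

\subsection{Eichler integrals}
For a form $f$ of weight $k$, let $\omega_f=f(z)(y_0z+y_1)^r\,dz$. It is an equivariant $1$-form with values in the homogeneous polynomials of degree $r$ in $(y_0,y_1)$. For a cusp form $f$, put
\[
J_z(f)=\int_z^{i\infty}f(t)(t-\bar z)^r\,dt .
\]
Let $F$ be a harmonic Maass form of weight $2-k$ with cuspidal shadow. Then
\[
F^-(z)=\overline{J_z(g)},\qquad g=-(2i)^{1-k}\xi_{2-k}F,
\]
and $h=(-1)^r\partial_z^{r+1}F^+/r!$ is weakly holomorphic of weight $k$ \cite{BOR}. Define a polynomial-valued function by
\[
\mathbf F(z)(1,-T)=\sum_{j=0}^r\partial_z^jF^+(z)\frac{(T-z)^j}{j!}+\overline{\int_z^{i\infty}g(t)(t-\bar T)^r\,dt}.
\]
It satisfies
\begin{equation}\label{eq:bfF}
d\mathbf F=\omega_h-\overline{\omega_g},\qquad \mathbf F(z)(1,-z)=F(z).
\end{equation}
It is also equivariant. Indeed, by \eqref{eq:bfF} its defect under a group element is a constant polynomial that vanishes at $(1,-z)$ for all $z$.

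\subsection{Picard modular surfaces}
Equip $V=E^3$ with the Hermitian form
\[
\langle y,y'\rangle=y_2\bar y_2'+2\delta(y_0\bar y_1'-y_1\bar y_0')
\]
of signature $(2,1)$. The negative lines in $V_\C=V\otimes_E\C$ form a ball $\Db$. They are spanned by the vectors $v=(1,-z,-w)$ with $|w|^2<4\sqrt D\,\mathrm{Im}(z)$. Let $\Gamma\subset\SU(V)$ be a neat congruence subgroup preserving $\Oc^3$. The surface $X=\Gamma\backslash\Db$ carries an abelian scheme $\Ac$ with fibres $V_\C/\Oc^3$, where the complex structure is $i$ on $v^\perp$ and $-i$ on $\C v$.

We call $v$ \emph{special} if $v\in V$. A positive vector $\lambda\in V$ defines a curve $C_\lambda=\Gamma_\lambda\backslash\{v\perp\lambda\}$ mapping to $X$, over which a multiple of $\lambda$ is an $\Oc$-linear homomorphism $A\to\Ac$. The locus $w=0$ gives a map to $X$ from a modular curve $Y=\Gamma_Y\backslash\Hb$, where $\Gamma_Y\subset\Gamma\cap\SL_2(\Z)$ is a congruence subgroup. Over $Y$ we have $\Ac=(\mathcal E\otimes\Oc)\times A$, with $\mathcal E$ the universal elliptic curve. By their moduli interpretations, all these objects and maps are defined over $\Qbar$.

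Let $\W$ be the local system on $X$ of homogeneous $E$-polynomials of degree $r$ on $V$. Restriction to $y_2=0$ gives a quotient $\W_0$ of $\W|_Y$. Geometrically,
\[
\W=\mathrm{Sym}_E^r\big(H^1(\Ac)\otimes_EH_1(A)\big),\qquad
\W_0=\mathrm{Sym}_E^r\big(H^1(\mathcal E)\otimes_\Q H_1(A)\big).
\]
These are variations of Hodge structure of weight $0$.

\subsection{Cohomology with coefficients}
We work in the abelian category of rational mixed Hodge structures $H$ with an action of $E$ and an $E$-stable $\Qbar$-form of $H\otimes\C$. Elements of the $\Qbar$-form are called \emph{algebraic}. We have $H\otimes\C=H^+\oplus H^-$, where $H^+=H\otimes_E\C$ and $H^-$ is its complex conjugate. Elements of $H\subset H^+$ are called \emph{rational}.

Let $(B,\U)$ be $(X,\W)$, $(Y,\W_0)$, or a smooth curve over $\Qbar$ with $\U=E$. Let $S\subset B(\Qbar)$ be finite. Then $H^1(B,S;\U)$ is an object of our category. For example, multiplication by integers splits the Leray spectral sequence, and $H^1(X,S;\W)$ is cut out of $H^{r+1}(\Ac^r,\Ac^r_S)\otimes H_1(A)^{\otimes r}$ by endomorphisms of $\Ac^r$ and $A$. Pullback to $Y$, and pullback to $C_\lambda$ followed by evaluation at $\lambda$, come from maps of varieties and are therefore morphisms.

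Let $\epsilon\colon\bigoplus_{x\in S}\U_x\to E$ be a morphism that kills the global sections of $\U$. Pushing out $H^1(B,S;\U)$ along $\epsilon$ gives an extension
\[
0\to E\to H^1(B,\epsilon)\to H^1(B,\U)\to0,
\]
which does not change if $S$ is enlarged. The spaces $H^1(B,\epsilon)^\pm$ consist of pairs $(\omega,c)$ modulo the pairs $(d\Phi,\epsilon(\Phi))$. Here $\omega$ is a closed $\U^\pm$-valued $1$-form, $c\in\C$, and $\Phi$ is a smooth section. We use the following standard facts \cite{Del,Zuc}.
\begin{enumerate}
\item[(H1)] A pair in $H^1(B,\epsilon)^+$ is rational if and only if $\omega$ has a primitive $\Phi$ on the universal cover with rational cocycle and $c-\epsilon(\Phi)\in E$.
\item[(H2)] If $\omega$ is an algebraic form over $\Qbar$, then $(\omega,0)$ is algebraic. When $\U=E$ we may allow $\omega$ to have poles without residues outside $S$, and $\Phi$ to have poles there.
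\item[(H3)] $H^1(B,\U)$ has weights $\ge1$. The space $F^1H^1(B,\epsilon)^+$ consists of the pairs $(\omega,0)$, where $\omega$ is holomorphic with logarithmic growth and has values in $F^0\U^+$. Such a form vanishes if its class does.
\end{enumerate}

The periods of the forms $du$ and $(\wp+s_2)du$ on $A$ are algebraic multiples of $\varpi$ and $\Omega^{-1}$. Hence, if $f$ is weakly holomorphic of weight $k$ with algebraic coefficients, the $q$-expansion principle shows that
\begin{equation}\label{eq:dR}
\begin{aligned}
2\pi i\,\Omega^{-r}\omega_f&\ \text{ is algebraic as a $\W_0^+$-valued form},\\
(2\pi i)^{r+1}\Omega^r\omega_f&\ \text{ is algebraic as a $\W_0^-$-valued form}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:M}
Let $k\ge2$, and let $\Gamma_0\supset\Gamma_Y$ be a congruence subgroup. There is a subobject $M\subset H^1(Y,\W_0)$, pure of weight $1$, such that $f\mapsto[\omega_f]$ identifies $S_k^E(\Gamma_0)$ with $M^+=F^1M^+$. For $f\in M$, the integrals of $\omega_f$ between cusps have coefficients in $E$.
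\end{lemma}

\begin{proof}
We follow Shimura's argument in weight $2$ \cite{Sh71}. The correspondence $R=\sum_{u\bmod D}\chi_E(u)\smat{1}{u/D}{0}{1}$ multiplies $q^n$ by $\delta\chi_E(n)$. Let $\vt$ be a newform with CM by $E$. Its Galois conjugates and their antiholomorphic counterparts span a subobject, cut out by Hecke operators. The coefficients of $\vt$ vanish when $\chi_E(n)=-1$. So on the image of this subobject under $R$, the operator $R$ acts by $\delta$ on holomorphic classes and by $-\delta$ on antiholomorphic ones. The kernel of $R-\delta$ is thus a subobject whose $+$ part is holomorphic and contains $R\vt\ne0$.

Since $\pi$ is irreducible, the translates of $R\vt$ span the same space as those of $\vt$. Summing over translates and over $\vt$, and taking $\Gamma_0$-invariants, gives $M$. The last assertion is the Manin--Drinfeld theorem.
\end{proof}

\subsection{Theta lifts and toric periods}\label{sec:theta}
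Let $\Sc$ be the space of Schwartz functions on $\hat E$. The space $S_k^E$ is spanned by the forms $\theta_k(az,\phi)$ with $a\in\Q_{>0}$ and $\phi\in\Sc$, where
\[
\theta_k(z,\phi)=\sum_{x\in E}\phi(x)x^{k-1}e(\Nm(x)z).
\]
Pairs $(g,s)\in\GL_2(\hat\Q)\times\hat E^\times$ with $\det g=\Nm(s)$ act on $\Sc$ by the Weil representation $\rho$. We normalize it so that for rational pairs $(\gamma,\alpha)$, with $\gamma=\smat{*}{*}{c}{d}$,
\begin{equation}\label{eq:weil}
\theta_k(\gamma z,\rho(\gamma,\alpha)\phi)=\det(\gamma)^{-k/2}(cz+d)^k(\alpha/|\alpha|)^{k-1}\theta_k(z,\phi).
\end{equation}
For $a\in\hat\Q^\times$, the pair $(a,a)$ acts by $\chi_E(a)$. The Heisenberg operators
\[
\mathsf h\tbinom{x'}{x}\phi(y)=e\big(\tfrac12\Tr(x'\bar x)-\Tr(x'\bar y)\big)\phi(y-x)
\]
satisfy
\begin{equation}\label{eq:heis}
\rho(g,s)\,\mathsf h(p)\,\rho(g,s)^{-1}=\mathsf h(\bar s^{-1}gp),\qquad p\in\hat E^2 .
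\end{equation}

Let $G^+\subset\GL_2(\hat\Q)$ be the subgroup of elements whose determinant is a norm. For $\vr$ of type $k-1\ge1$ and $\det g=\Nm(s)$, put
\[
f_\phi(z,g)=\int_{E^1\backslash\hat E^1}\theta_k(z,\rho(g,su)\phi)\,\vr^*(su)\,du .
\]
We extend this to $\GL_2(\Q)^+G^+$ by automorphy, and by zero outside. By \cite{JL,LL}, the $f_\phi$ form an irreducible $G^+$-module $\pi^+\subset\pi$. It is the largest quotient of $\Sc$ on which $\hat E^1$ acts by $(\vr^*)^{-1}$, and
\begin{equation}\label{eq:packet}
\pi=\bigoplus_a\smat{a}{0}{0}{1}\pi^+,
\end{equation}
where $a$ runs over representatives in $\Q^\times$ of $\hat\Q^\times/\Nm\,\hat E^\times$.

Write $[T]=E^\times\hat\Q^\times\backslash\hat E^\times$. All integrals over $[T]$ below are finite averages. Let $\chi$ be a character of type $n$ with $\chi\vr=\chi_E$ on $\hat\Q^\times$, and put $L(s)=L(s,\chi\vr^*)L(s,\chi\vr)$. We need the theorems of Tunnell, Saito, Waldspurger and Yuan--Zhang--Zhang; see \cite[Chapter 1]{YZZ}. The space of $\chi^{-1}$-equivariant linear forms on $\pi$ has dimension at most one. If it is non-zero, then the following hold.
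\begin{enumerate}
\item[(T1)] If $n=-k$, the period $f\mapsto\int_{[T]}\chi(t)f(\tau,\iota(t))\,dt$ is non-zero if and only if $L(\frac12)\ne0$.
\item[(T2)] If $|n|<k$, then $L(s)$ has root number $-1$.
\item[(T3)] If $k=2$ and $n=0$, the $(\pi,\chi)$-component of the Heegner point $(\tau,1)-(i\infty,1)$ in the Jacobian of the modular tower is non-zero if and only if $L'(\frac12)\ne0$.
\end{enumerate}

\section{Main Results}

In Sections~\ref{sec:ext}--\ref{sec:val} we assume $r\ge1$, and we fix a congruence subgroup $\Gamma_0\subset\SL_2(\Z)$ and a point $\tau\in E\cap\Hb$.

\subsection{Extending CM forms to the ball}\label{sec:ext}

\begin{proposition}\label{prop:ext}
For sufficiently small $\Gamma$ and $\Gamma_Y$, the image of $H^1(X,\W)\to H^1(Y,\W_0)$ contains $M$.
\end{proposition}

\begin{proof}
It suffices to extend the class of $\theta_k(az,\phi)$. Let $Z$ lie in the Hermitian half-space of degree $2$, and let $\ell\in\C^2$ be a row vector. Put
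\[
\Theta(Z,\ell)=\sum_{x={}^t(x_1,x_2)\in E\times\Oc}\phi(x_1)(\ell x)^{r+1}e(a\,x^*Zx).
\]
This is a Hermitian theta series with a pluriharmonic polynomial \cite[Appendix A5]{Sh00}. For $\gamma=\smat{*}{*}{c}{d}$ in a congruence subgroup of $\SU(2,2)$, it satisfies
\begin{equation}\label{eq:herm}
\Theta(\gamma Z,\ell)=\det(cZ+d)\,\Theta(Z,\ell(cZ+d)).
\end{equation}
Identify $Z$ with the negative plane $N_Z\subset\C^4$ spanned by the rows of $(1_2,-Z)$, and identify $Q=\C^4/N_Z$ with $\C^2$ by $p\mapsto p\binom{Z}{1_2}$. Then \eqref{eq:herm} says that $\Theta$ is an invariant section of $\mathrm{Sym}^{r+1}Q^\vee\otimes\det Q^\vee$.

The negative planes containing $n=(0,1,0,-\delta)$ are those with $Z=\smat{z}{w}{0}{\delta}$. The map $p\mapsto(p_1,p_3,p_4+\delta p_2)$ identifies $E^4/En$ with $V$, and these planes with the points $v=(1,-z,-w)$ of $\Db$. The form induced on $V$ from $n^\perp$ thus has the same negative lines as $\langle\cdot,\cdot\rangle$, and so is proportional to it. This embeds $\SU(V)$ in $\SU(2,2)$.

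On $\Db$ we have $Q=V_\C/\C v$, with coordinates $\ell(y)=(y_0z+y_1,\,y_0w+y_2)$. The determinant on $V$ identifies $\det Q^\vee$ with $\C v$, and hence $Q^\vee\otimes\det Q^\vee$ with the cotangent bundle. Polarizing $\Theta$ once, we find that
\[
\omega(y)=\sum_x\phi(x_1)\,(\ell(y)x)^r\,e\big(a\bar x_1(x_1z+x_2w)+a\delta\Nm(x_2)\big)\,(x_1dz+x_2dw)
\]
is a $\W^+$-valued $1$-form invariant under a congruence subgroup. Each term is a function of $x_1z+x_2w$ times its differential, so $\omega$ is closed. Its restriction to $w=y_2=0$ is the form attached to $\theta_k(az,\phi)$, multiplied by the positive number $\sum_{x\in\Oc}e(a\delta\Nm(x))$.
\end{proof}

\subsection{Moving special points}
For a special point $v$ and $\lambda\in V\cap v^\perp$, let $[v,\lambda]\colon\W_v\to E$ be evaluation at $\lambda$. It is a morphism, and $[\gamma v,\gamma\lambda]=[v,\lambda]$ for $\gamma\in\Gamma$. Let $\mathcal Z\subset\bigoplus_{x\in X}\mathrm{Hom}_E(\W_x,E)$ be the $E$-span of these elements.

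\begin{lemma}\label{lem:move}
The space $\mathcal Z$ is spanned by the differences $[v,\lambda]-[v',\lambda]$, where $\lambda\in V$ is positive and $v,v'$ are special points orthogonal to $\lambda$.
\end{lemma}

\begin{proof}
Take a linear form $\mathcal Z\to E$ that kills these differences. Its value $p(\lambda)$ on $[v,\lambda]$ is a $\Gamma$-invariant function on the positive vectors of $V$. Every positive definite plane in $V$ has the form $v^\perp$, so $p$ is a homogeneous polynomial of degree $r$ on each such plane.

Let $\lambda_*\in V_\C$ be positive. The vectors that span a positive definite plane together with $\lambda_*$ form a non-empty open set, which contains a basis of $V$. Use this basis for coordinates. On the $E$-points of a small polydisc around $\lambda_*$, the function $p$ is a polynomial of degree at most $r$ in each coordinate separately. By Lagrange interpolation it is a polynomial there.

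The positive cone in $V_\C$ is connected, and $V$ is dense in $V_\C$. So $p$ is the restriction of a single polynomial, which is $\Gamma$-invariant and homogeneous of degree $r\ge1$. Since $\Gamma$ is Zariski dense in $\SL_3(\C)$, we get $p=0$.
\end{proof}

The vectors $v_\tau=(1,-\tau,0)$ and $\lambda_\tau=(1,-\bar\tau,0)$ are orthogonal. Put $\epsilon=[v_\tau,\lambda_\tau]$. It factors through $\W_0$, so it also defines $H^1(Y,\epsilon)$. Let $\tilde M\subset H^1(Y,\epsilon)$ be the preimage of $M$.

\begin{proposition}\label{prop:comp}
Let $\Gamma$ be as in Proposition~\ref{prop:ext}. There exist a smooth curve $C$ over $\Qbar$, a divisor $\Delta$ on $C$ with coefficients in $E$ and of degree $0$ on each component, and an injective morphism $\tilde M\to H^1(C,\Delta)$ that is the identity on $E$. The induced map on $M$ has image in $H^1(\bar C,E)$, where $\bar C$ is the smooth compactification.
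\end{proposition}

\begin{proof}
By Lemma~\ref{lem:move} we can write $\epsilon=\sum n_i([v_i,\lambda_i]-[v_i',\lambda_i])$ with $n_i\in E$. Let $C$ be a finite disjoint union of curves $C_\lambda$ that includes the $C_{\lambda_i}$, and put $\Delta=\sum n_i(v_i-v_i')$. Pullback followed by evaluation at $\lambda$ gives a morphism
\[
\psi\colon H^1(X,\W)\to H^1(C,E).
\]
By the formula for $\epsilon$, it lifts to a morphism $\tilde\psi\colon H^1(X,\epsilon)\to H^1(C,\Delta)$ that is the identity on $E$.

We first enlarge $C$ so that $\psi$ is injective on $F^1H^1(X,\W)^+$. By (H3) and finite dimensionality, it suffices to show that a holomorphic $F^0\W^+$-valued form $\omega$ vanishes if $\omega(\lambda)|_{C_\lambda}=0$ for all $\lambda$. The space $F^0\W^+_v$ consists of the polynomials on $V_\C/\C v\cong v^\perp$. Identify the tangent space at a special point $v$ with $v^\perp$, and choose orthonormal coordinates. Then
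\[
\omega_v(\lambda,\mu)=Q_1(\lambda)\mu_1+Q_2(\lambda)\mu_2
\]
with polynomials $Q_1,Q_2$. The curve $C_\lambda$ is tangent to $\mu=(\bar\lambda_2,-\bar\lambda_1)$. So $Q_1(\lambda)\bar\lambda_2=Q_2(\lambda)\bar\lambda_1$ for a dense set of $\lambda$, which forces $Q_1=Q_2=0$. Special points are dense, so $\omega=0$.

Let $N\subset H^1(X,\W)$ and $\tilde N\subset H^1(X,\epsilon)$ be the preimages of $M$. By Proposition~\ref{prop:ext}, $N\to M$ is surjective. Put $K=\ker(\psi|_N)$ and $\tilde K=\ker(\tilde\psi|_{\tilde N})$, so that $\tilde K\cong K$. We have $F^1K^+=0$ and $F^1M^+=M^+$. Morphisms are strict for the Hodge filtration, so $K\to M$ is zero. Hence $\tilde K\to\tilde M$ has image in $E$. This map is also zero, because $E$ has weight $0$ and $K$ has weights $\ge1$.

We obtain a surjection $\tilde\psi(\tilde N)\to\tilde M$ that is the identity on $E$. By strictness for the weight filtration, $\psi(N)\cap H^1(\bar C,E)$ surjects onto $M$. It is a polarizable Hodge structure, so it contains an $E$-stable Hodge substructure $M'$ that maps isomorphically to $M$. Hodge substructures of $H^1(\bar C,E)$ come from abelian subvarieties of $\mathrm{Jac}(\bar C)\otimes\Oc$, and these are defined over $\Qbar$. Thus $M'$ is a subobject. Its preimage in $H^1(C,\Delta)$ maps isomorphically to $\tilde M$, and the inverse is the required morphism.
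\end{proof}

\subsection{Singular values}\label{sec:val}

\begin{proof}[Proof of Theorem~\ref{thm:val} and Corollary~\ref{cor}]
Let $F$ be modular for $\Gamma_0$, and let $f_1,\dots,f_n$ be an $E$-basis of $M$. By (H3), the morphism of Proposition~\ref{prop:comp} sends $(\omega_{f_i},0)$ to $(\alpha_i,0)$, where the $\alpha_i$ are linearly independent holomorphic forms on $\bar C$ with periods in $E$. After scaling $f_i$, there are maps $\varphi_i\colon\bar C\to A$ over $\Qbar$ with $\varphi_i^*du=\varpi\alpha_i$. Write $\Delta=\sum n_PP$. After a translation we may assume that $\varphi_i(P)\ne0$ on the support of $\Delta$.

We first use the rational structure. Apply (H1) to the primitive $\int_{i\infty}^z\omega_{f_i}$. By Lemma~\ref{lem:M}, the pair $(\omega_{f_i},-J_\tau(f_i))$ is rational, and hence so is $(\alpha_i,-J_\tau(f_i))$. This means that
\begin{equation}\label{eq:ui}
u_i:=-\varpi J_\tau(f_i)\equiv\sum_Pn_P\log\varphi_i(P)\pmod{E\varpi}.
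\end{equation}
In particular $u_i\in\Lc$.

Next we use the algebraic structure. Let $g$ and $h$ be as in \eqref{eq:bfF}, and write $g=\sum\gamma_if_i$ with $\gamma_i\in\C$. On $\W_0^-$ the map $\epsilon$ is evaluation at $(1,-\tau)$. So \eqref{eq:bfF} gives
\[
(\omega_h,0)=(\overline{\omega_g},-F(\tau))\quad\text{in }\tilde M^- .
\]
By \eqref{eq:dR} and (H2), $\Omega^r$ times this element is algebraic. Therefore
\begin{equation}\label{eq:alg1}
\Big(\sum_i\Omega^r\bar\gamma_i\bar\alpha_i,\ -\Omega^rF(\tau)\Big)\in H^1(C,\Delta)^-
\end{equation}
is algebraic. On the other hand, $d\hat\zeta=-(\wp+s_2)du-\varkappa\,d\bar u$. Pulling back by $\varphi_i$ and using (H2), we see that
\begin{equation}\label{eq:alg2}
\Big(\varkappa\bar\varpi\bar\alpha_i,\ -\sum_P\bar n_P\hat\zeta(\varphi_i(P))\Big)
\end{equation}
is algebraic as well.

The classes of the $\bar\alpha_i$ are linearly independent, so the numbers $\beta_i=\Omega^r\bar\gamma_i/(\varkappa\bar\varpi)$ are algebraic. Subtract from \eqref{eq:alg1} the combination of the elements \eqref{eq:alg2} with coefficients $\beta_i$. Using \eqref{eq:ui} and the antilinearity of $\hat\zeta$, we get
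\[
\Omega^rF(\tau)\equiv\sum_i\beta_i\hat\zeta(u_i)\pmod{\Qbar}.
\]
Moreover,
\[
\Omega^rF^-(\tau)=\sum_i\Omega^r\bar\gamma_i\overline{J_\tau(f_i)}=-\varkappa\sum_i\beta_i\bar u_i .
\]
This proves the theorem. Subtracting the two formulas gives $\Omega^rF^+(\tau)\equiv\sum\beta_i\zeta^*(u_i)$. The corollary now follows from Lemma~\ref{lem:W}, since the first non-zero Fourier term of $F^-$ dominates when $\mathrm{Im}(\tau)$ is large.
\end{proof}

We record the normalizations that result. Let $f\in S_k^E(\Gamma_0)$ have algebraic coefficients. Comparing \eqref{eq:dR} with the algebraic forms $\varpi\alpha_i$ gives
\begin{equation}\label{eq:period}
\Omega^{1-k}f\in\Qbar M .
\end{equation}
This also holds for $k=2$, where we can take $C=Y$ and $\alpha_i=\omega_{f_i}$.

Every CM newform $\vt$ has a multiple that is the shadow of a form $F$ with algebraic holomorphic part at all cusps \cite[Theorem 3.5 and Proposition 3.6]{ELS}. The proof above shows that $g\in\Omega^{1-k}\Qbar M$, so $g\in\Omega^{2-2k}\Qbar\,\vt$ by \eqref{eq:period}. Taking combinations of translates, we see that $\tilde f$ as in \eqref{eq:tilde} exists. Put
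\[
I(f)=\Omega^{1-k}J_\tau(f).
\]
Then $\Omega^{k-1}\tilde f^-(\tau)=\overline{I(f)}$, and Corollary~\ref{cor} gives
\begin{equation}\label{eq:crit}
\Omega^{k-2}\tilde f(\tau)\in\Qbar\iff I(f)\in\Qbar .
\end{equation}

\subsection{Factorization}\label{sec:fact}
We now allow $r\ge0$. We take $\Sc$ and $\pi$ with coefficients in $\Qbar$, and we regard $I$ as having values in $\C/\Qbar$.

The Heisenberg operators attached to $\hat E\binom{\tau}{1}$ commute with those attached to $\hat E\binom{\bar\tau}{1}$. By the Stone--von Neumann theorem,
\[
\Sc\cong\Tc\otimes\Tc',
\]
where $\Tc$ and $\Tc'$ are the irreducible modules of these two Heisenberg groups. By \eqref{eq:heis}, $\rho(\iota(b),\bar b)$ commutes with the first group and $\rho(\iota(a),a)$ with the second. So $\hat E^\times$ acts on $\Tc$ and on $\Tc'$, and
\begin{equation}\label{eq:two}
\rho(\iota(ab),a\bar b)(\phi\otimes\phi')=a\phi\otimes b\phi' .
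\end{equation}

\begin{proposition}\label{prop:fact}
There are linear maps $c_r\colon\Tc\to\Qbar$ for $r\ge0$, and $\ell\colon\Tc'\to\C/\Qbar$, such that for all $k=r+2\ge2$
\[
I(\theta_k(\cdot,\phi\otimes\phi'))=(-1)^rr!\,c_r(\phi)\,\ell(\phi').
\]
There are also linear maps $\ell',\ell''\colon\Tc'\to\C$ such that, up to non-zero constants, the linear forms
\[
\Phi\mapsto\theta_{r+1}(\tau,\Phi)\qquad\text{and}\qquad\Phi\mapsto\sum_{x\in E}\Phi(x)\bar x\,e(\Nm(x)\tau)
\]
on $\Sc$ are $c_r\otimes\ell'$ and $c_0\otimes\ell''$.
\end{proposition}

\begin{proof}
Put $\kappa=4\pi\,\mathrm{Im}(\tau)$. For $x\in E$ and a meromorphic function $G$ on $\C$, define
\[
U_xG(w)=e^{\kappa xw-\kappa|x|^2/2}G(w-\bar x).
\]
Let $\mathcal M$ be the space of functions $G$ that have poles only in $E$ and are fixed by $U_x$ for all $x$ in some lattice. These are reduced theta functions on CM elliptic curves. Call $G$ algebraic if every $U_xG$ has algebraic Laurent coefficients in the variable $u=\varpi w$. By Mumford's theory of algebraic theta functions \cite[Section 2]{BK}, the algebraic elements form a $\Qbar$-structure $\mathcal M_\Qbar$ on $\mathcal M$, and the holomorphic ones among them form an irreducible Heisenberg module. We take this module as our model of $\Tc$, and we let $c_r$ be the coefficient of $u^r$.

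For $\Phi\in\Sc$ and $G_0\in\{1/w,1,w\}$, put
\[
P(\Phi,G_0)=\sum_{x\in E}\Phi(x)\,e(\Nm(x)\,\mathrm{Re}(\tau))\,U_xG_0 .
\]
From $U_xU_y=e^{i\kappa\,\mathrm{Im}(x\bar y)}U_{x+y}$ we obtain
\begin{equation}\label{eq:int}
U_xP(\Phi,G_0)=P\big(\mathsf h\big(x\tbinom{\tau}{1}\big)\Phi,G_0\big).
\end{equation}
So $P(\Phi,G_0)\in\mathcal M$.

By \eqref{eq:int}, the polar part at $0$ of every translate of $\varpi^{-1}P(\Phi,1/w)$ is an algebraic multiple of $1/u$. Hence this function is the sum of an algebraic element and a holomorphic element of $\mathcal M$. Its class modulo $\mathcal M_\Qbar$ defines a Heisenberg equivariant map
\[
\Tc\otimes\Tc'\to\Tc\otimes_\Qbar(\C/\Qbar).
\]
By Schur's lemma this map has the form $1\otimes\ell$. Termwise integration gives
\[
J_\tau(\theta_k(\cdot,\Phi))=r!\Big(\frac{i}{2\pi}\Big)^{r+1}\sum_{x\ne0}\Phi(x)\frac{e(\Nm(x)\tau)}{\bar x^{\,r+1}}\sum_{j=0}^r\frac{(\kappa|x|^2)^j}{j!}.
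\]
The sum over $x$ is minus the coefficient of $w^r$ in
\[
P(\Phi,1/w)=\sum_x\Phi(x)e(\Nm(x)\tau)\frac{e^{\kappa xw}}{w-\bar x}.
\]
Therefore
\begin{equation}\label{eq:coef}
I(\theta_k(\cdot,\Phi))=(-1)^rr!\,[u^r]\,\varpi^{-1}P(\Phi,1/w),
\end{equation}
which proves the first claim.

The functions $P(\Phi,1)$ and $P(\Phi,w)$ are holomorphic. In the same way they define maps $1\otimes\ell'$ and $1\otimes\ell''$ into $\Tc\otimes\C$. Taking the coefficient of $w^r$ in the first and the constant term of the second gives the remaining claim.
\end{proof}

\subsection{Central derivatives}\label{sec:L}
Let $\vr$ and $\chi$ have types $k-1$ and $2-k$, with $k\ge2$. Substitute $z\mapsto\iota(\alpha)z$ in the integral $J_\tau$. The resulting change of endpoint is harmless by \eqref{eq:period} and Lemma~\ref{lem:M}, and we find
\[
I(f(\cdot,\iota(\alpha t)))=(\alpha/|\alpha|)^rI(f(\cdot,\iota(t))),\qquad\alpha\in E^\times .
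\]
So
\[
I_\chi(f)=\int_{[T]}\chi(t)\,I(f(\cdot,\iota(t)))\,dt
\]
is a well defined $\chi^{-1}$-equivariant map $\pi\to\C/\Qbar$. By \eqref{eq:crit}, the trace in Theorem~\ref{thm:L} is algebraic if and only if $I_\chi(f)=0$.

Put $\mu=\chi\vr^*$ and $\nu=\chi\vr$. They have types $-2r-1$ and $1$. In the double integral defining $I_\chi(f_\Phi)$, substitute $t=ab$ and $u=\bar b/b$. By \eqref{eq:two} and Proposition~\ref{prop:fact},
\begin{equation}\label{eq:prod}
I_\chi(f_{\phi\otimes\phi'})=(-1)^rr!\,c_\mu(\phi)\,\ell_\nu(\phi'),
\end{equation}
where
\[
c_\mu(\phi)=\int_{[T]}\mu(a)c_r(a\phi)\,da,\qquad\ell_\nu(\phi')=\int_{[T]}\nu(b)\ell(b\phi')\,db .
\]
On a summand of \eqref{eq:packet} with $a>0$, the map $I_\chi$ is a multiple of the corresponding map on $\pi^+$ for the point $\tau/a$. On the summands with $a<0$ it is zero.

All characters $\mu,\nu$ below restrict to $\chi_E$ on $\hat\Q^\times$. We say that $\mu$ \emph{occurs} in $\Tc$ if $\Tc$ has a non-zero $\mu^{-1}$-equivariant linear form, and likewise for $\Tc'$. Any pair $(\mu,\nu)$ can be written as $(\chi\vr^*,\chi\vr)$, since $\nu/\mu$ factors through $b\mapsto b/\bar b$ and characters of the norm one torus extend. By Section~\ref{sec:theta} and \eqref{eq:two}, $\pi^+$ has a non-zero $\chi^{-1}$-equivariant form if and only if $\mu$ occurs in $\Tc$ and $\nu$ occurs in $\Tc'$.

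\begin{lemma}\label{lem:L}
\leavevmode
\begin{enumerate}
\item If $\mu$ has type $-2r-1$ and occurs in $\Tc$, then $c_\mu\ne0$ if and only if $L(\frac12,\mu)\ne0$.
\item If $\nu$ has positive type and occurs in $\Tc'$, then $L(\frac12,\nu)=0$.
\item If $\nu$ has type $1$ and occurs in $\Tc'$, then $\ell_\nu\ne0$ if and only if $L'(\frac12,\nu)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r\ge1$. The forms $c_r$ and $\ell'$ are non-zero, and by \eqref{eq:weil} they are eigenvectors for $E^\times$. Fourier expansion on $[T]$ gives characters $\mu_1$ and $\nu'$ with $c_{\mu_1}\ne0$ and $\ell'_{\nu'}\ne0$. As in \eqref{eq:prod}, $c_\mu\otimes\ell'_{\nu'}$ is the restriction to $\pi^+$ of the toric period for a CM representation of weight $r+1$. By (T1) and multiplicity one, it is non-zero if and only if $L(\frac12,\mu)L(\frac12,\nu')\ne0$. Taking $\mu=\mu_1$ shows that $L(\frac12,\nu')\ne0$, and the claim follows. For $r=0$ we argue in the same way with $\ell''$, which gives toric periods in weight $2$.

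(2) Choose $\mu_0$ of type $-1$ with $c_{\mu_0}\ne0$. Then $L(\frac12,\mu_0)\ne0$ by (1). If $\nu$ has type $2j+1$, the pair $(\mu_0,\nu)$ corresponds to a representation $\pi_0$ of weight $j+2$ and a character $\chi_0$ of type $j$. By (T2), $L(\frac12,\mu_0)L(\frac12,\nu)=0$.

(3) Now $\pi_0$ has weight $2$. By (2) and (T3), the $(\pi_0,\chi_0)$-component of the Heegner point is non-zero if and only if $L'(\frac12,\nu)\ne0$. We compare this component with $I_{\chi_0}$.

The part of the Jacobian $\mathcal J$ of the modular tower that has CM by $E$ is isogenous over $\Qbar$ to a power of $A$. So the component is detected by the $E$-linear evaluation map
\[
\mathrm{Hom}(\mathcal J,A)_\Q\to A(\Qbar)_\Q=\Lc/E\varpi .
\]
After tensoring over $\Q$ with $\Qbar$, this map splits in two, according to the embeddings of $E$. By Lemma~\ref{lem:W}(1), the first half is $I$ up to a constant. The second half is obtained from the first by conjugating the coefficients. Hence the component is non-zero if and only if $I_{\chi_0}\ne0$ on $\pi_0$ or $I_{\bar\chi_0}\ne0$ on $\bar\pi_0$.

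For the pair $(\bar\pi_0,\bar\chi_0)$, the character of type $-1$ is $\bar\nu$. So the second alternative would give $L(\frac12,\bar\nu)\ne0$, by \eqref{eq:prod} at some point $\tau/a$ and (1). This contradicts (2). By multiplicity one, the first alternative holds if and only if $I_{\chi_0}$ is non-zero on $\pi_0^+$. By \eqref{eq:prod}, this means $\ell_\nu\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Composing $I_\chi$ with $\Qbar$-linear forms on $\C/\Qbar$ gives $\chi^{-1}$-equivariant forms on $\pi$. So $I_\chi(f)=0$ if $f$ is not a test vector. Suppose that $f$ is a test vector. By multiplicity one, $I_\chi(f)\ne0$ if and only if $I_\chi\ne0$. Also by multiplicity one, the equivariant form on $\pi$ is supported on a single summand $\smat{a}{0}{0}{1}\pi^+$ of \eqref{eq:packet}.

Suppose that $a>0$. After replacing $\tau$ by $\tau/a$, we may assume that $a=1$. Then $\mu$ occurs in $\Tc$ and $\nu$ occurs in $\Tc'$. The theorem follows from \eqref{eq:prod} and parts (1) and (3) of Lemma~\ref{lem:L}.

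Suppose that $a<0$. Then $I_\chi=0$, and we must show that the product of $L$-values vanishes. Conjugation by $\smat{a}{0}{0}{1}^{-1}$ takes $\iota(t)$ to $\iota'(\bar t)$, where $\iota'$ is the embedding attached to $\bar\tau/a\in\Hb$. For this point, $\pi^+$ has a non-zero $(\chi^*)^{-1}$-equivariant form, so $\chi^*\vr=\mu^*$ occurs in $\Tc'$. The character $\mu^*$ has type $2r+1$, and Lemma~\ref{lem:L}(2) gives $L(\frac12,\mu)=L(\frac12,\mu^*)=0$.
\end{proof}

\section{An explicit example}

Let $D=11$. Choose $\Omega$ so that $\Lambda$ is the period lattice of the curve
\[
A\colon\ y^2+y=x^3-x^2-7x+10,
\]
which has conductor $121$ and analytic rank one. Then $g_2=88/3$, $g_3=-847/27$ and $s_2=-2/3$. For odd $k\ge3$ we consider
\[
\vt_k=\frac12\sum_{x\in\Oc}x^{k-1}q^{\Nm(x)},\qquad\tau=\frac{11+\sqrt{-11}}{22}.
\]
Define numbers $m_r$ by
\[
\sigma^*(u)=e^{-s_2u^2/2}\sigma(u)=\sum_rm_r\frac{u^r}{r!}=u+2\frac{u^3}{3!}-8\frac{u^5}{5!}+14\frac{u^7}{7!}+\cdots,
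\]
where $\sigma$ is the Weierstrass sigma function.

Let $\Phi$ be the characteristic function of $\hat\Oc$. Here $\kappa=\pi/\mathrm{vol}(\C/\Oc)$. Since $2$ is inert, $e(\Nm(x)\,\mathrm{Re}(\tau))=(-1)^{\Nm(x)}$ is the sign in the transformation law of $\sigma$. So the quotient of $\varpi^{-1}P(\Phi,1/w)$ by $\sigma^*(u)$ is an even elliptic function, with poles only on $\Lambda$ and polar part $u^{-2}$. Hence
\[
\varpi^{-1}P(\Phi,1/w)=\sigma^*(u)(\wp(u)+c)
\]
for some $c\in\C$. The Laurent coefficients of $\sigma^*\wp$ are rational, so \eqref{eq:coef} gives
\[
I(\vt_k)\equiv m_{k-2}\,I(\vt_3)\pmod{\Q}.
\]
Relations of this kind were observed numerically in \cite{BDP}. By Theorem~\ref{thm:val} and Lemma~\ref{lem:W}(3), they pass to the harmonic Maass forms:
\[
\Omega^{k-2}\tilde\vt_k(\tau)-m_{k-2}\,\Omega\,\tilde\vt_3(\tau)\in\Qbar .
\]

It remains to treat $k=3$. The order $\iota(\Oc)$ lies in the Eichler order of level $11$. So $\Phi$ is an eigenvector for both actions of $\hat\Oc^\times$ in \eqref{eq:two}, with quadratic eigencharacters ramified only at $11$. The class number is one, so the averages in \eqref{eq:prod} reduce to a single term, and $\nu$ is the Hecke character of $A$. The vector $f_\Phi$ is spherical away from $11$ and an eigenvector of the torus at $11$, so it is a test vector. We have $c_\mu\ne0$ because $m_1=1$, and $L'(A,1)\ne0$. Hence $\Omega\,\tilde\vt_3(\tau)$ is transcendental.

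We conclude that $\Omega^{k-2}\tilde\vt_k(\tau)$ is transcendental if and only if $m_{k-2}\ne0$. For example, this holds in the weights $2-k=-1,-3,-5,-7$, although the holomorphic parts of these four forms have only algebraic Fourier coefficients.

\end{document}
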